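\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\Sfam}{\mathscr S}
\newcommand{\Slow}{\mathscr D_{\mathrm{slow}}}
\newcommand{\Fast}{\mathscr D_{\mathrm{fast}}}
\newcommand{\one}{\mathbf 1}

\title{A short proof of Muckenhoupt's $C_p$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lerner and Ombrosi recently settled Muckenhoupt's $C_p$ conjecture by
showing that sparse operators are controlled in $L^p(w)$ by the
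Hardy--Littlewood maximal operator whenever $1<p<\infty$ and $w\in C_p$.
We give a short proof of their theorem in every dimension. The sparse
operator is replaced by an explicit majorant that controls its own $C_p$
tails pointwise, and H\"older's inequality then closes the estimate.
The resulting bound is linear in the $C_p$ constant of the weight,
which proves a conjecture of Canto.
\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$ throughout, since the argument is no shorter on the line.
Write $M$ for the Hardy--Littlewood maximal operator over cubes, and $g_Q$
for the mean of a function $g$ over a cube $Q$. Given $1<p<\infty$, the
class $C_p$ consists of the weights $w$ for which there are $r>1$ and
$K\geq1$ with
\begin{equation}\label{eq:Cp}
 (w^r)_Q^{1/r}\leq\frac K{|Q|}\int_{\R^n}(M\one_Q)^pw
 \qquad\text{for all cubes }Q.
\end{equation}

The class goes back to Muckenhoupt~\cite{Muckenhoupt}. He showed that if
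the Hilbert transform $H$ satisfies
\begin{equation}\label{eq:CF}
 \|Hf\|_{L^p(w)}\leq C\|Mf\|_{L^p(w)},
\end{equation}
then $w\in C_p$, and he conjectured the converse. Sawyer~\cite{Sawyer}
derived \eqref{eq:CF} from $w\in C_{p+\varepsilon}$, a hypothesis that is
strictly stronger by an example of Kahanp\"a\"a and Mejlbro~\cite{KM}.
For sparse and quantitative versions of Sawyer's theorem see
\cite{CLPR,Canto}, and for the weak type problem see \cite{LernerWeak}.

The conjecture was proved by Lerner and Ombrosi~\cite{LO}, through an
estimate for sparse operators. A collection $\Sfam$ of cubes is called
$\eta$-sparse, where $0<\eta<1$, if its members $I$ contain pairwise
disjoint measurable sets of measure at least $\eta|I|$. Put
\[
 A_{\Sfam}f=\sum_{I\in\Sfam}f_I\one_I.
\]
The purpose of this note is to give a much shorter proof of their
estimate \cite[Theorem~1.1]{LO}, which we obtain with an explicit constant.

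\begin{theorem}\label{thm:main}
Suppose that $1<p<\infty$, that $w$ satisfies \eqref{eq:Cp}, and that
$\Sfam$ is an $\eta$-sparse subset of a dyadic grid. Then every
$f\in L^1_{\mathrm{loc}}(\R^n)$ satisfies
\[
 \|A_{\Sfam}f\|_{L^p(w)}
 \leq C_{n,p}\,\eta^{-1}r'K^{1/(p-1)}\,\|Mf\|_{L^p(w)},
 \qquad r'=\frac r{r-1}.
\]
\end{theorem}

Canto~\cite{Canto} measures the size of a nonzero weight $w\in C_p$ by
\[
 [w]_{C_p}=\sup_Q\frac{\int_QM(w\one_Q)}{\int_{\R^n}(M\one_Q)^pw}.
\]
Sparse domination and his reverse H\"older inequality turn
Theorem~\ref{thm:main} into the following statement.

\begin{corollary}\label{cor:CZ}
Let $T^\star$ be the maximal truncation of a Calder\'on--Zygmund operator
$T$ with Dini-continuous kernel. If $1<p<\infty$ and $w\in C_p$, then
\[
 \|T^\star f\|_{L^p(w)}\leq C_{n,p,T}\,(1+[w]_{C_p})\,\|Mf\|_{L^p(w)}
\]
for all bounded $f$ with compact support. In particular, $w\in C_p$
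implies \eqref{eq:CF}.
\end{corollary}

The qualitative assertion is due to Lerner and Ombrosi. Canto had proved
the inequality for $w\in C_q$, $q>p$, with a constant of order
$(1+[w]_{C_q})\log(e+[w]_{C_q})$, and had conjectured that the logarithm
can be removed. Since $[w]_{C_p}\leq[w]_{C_q}$, the corollary confirms this.

\subsection{Idea of the proof}

Let $f\geq0$.

\medskip
\noindent\emph{The starting point.}
Our first steps are taken from \cite{LO}. One compares $f_Q$ with the
maximal average $\omega_Q=\sup_{L\supseteq Q}f_L$. The \emph{fast} cubes,
at which $\omega_Q$ is much larger than at a nearby ancestor, contribute at
most a multiple of $Mf$. The example in \cite[Appendix~A]{LO} shows that
they have to be set aside. The contribution of the remaining \emph{slow}
cubes is bounded by a sum of $L^r$ averages of $w$, in which one keeps a
linear factor $f_Q$. Condition \eqref{eq:Cp} then leaves the integral
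against $w$ of a sum of overlapping tails,
\[
 \sum_{Q\in\Sfam,\ Q\text{ slow}}\omega_Q^{p-1}f_Q\,(M\one_Q)^p.
\]
Lerner and Ombrosi estimate this integral by analysing the weight. They use
a recursion for dyadic tails, telescoping over stopping trees, an entropy
bound, and transfers between three grids. (They also report an earlier
proof, obtained with Nazarov by Bellman-type and probabilistic methods.)
None of these tools is needed below.

\medskip
\noindent\emph{A majorant that controls its own tails.}
The new step is to enlarge the operator. We write down a Carleson sequence
$(c_Q)$, indexed by all dyadic cubes and independent of $w$, such that
\[
 A_{\Sfam}f\leq G:=\sum_Qc_Q\omega_Q\one_{3Q}
 \qquad\text{and}\qquad
 \sum_{Q\text{ slow}}c_Q\omega_Q^p(M\one_{3Q})^p\lesssim(Mf)^{p-1}G.
\]
The Carleson property lets us apply the first steps to $G$ in place of
$A_{\Sfam}f$. The second inequality says that the tails they produce are
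controlled pointwise by $G$ itself. Passing to a self-reproducing majorant
is in the spirit of Rubio de Francia's algorithm~\cite{RdF}, although no
iteration is involved here.

\medskip
\noindent\emph{Closing the estimate.}
A single application of \eqref{eq:Cp} now gives
\[
 \int_{\R^n}G^pw\leq C\int_{\R^n}(Mf)^pw+C\int_{\R^n}(Mf)^{p-1}G\,w.
\]
Since $G$ has degree $p>1$ on the left and degree one on the right,
H\"older's inequality finishes the proof, however large $C$ may be.

\medskip
\noindent\emph{Organization of the paper.}
Section~\ref{sec:prelim} carries out the first steps in the form that we
need. The majorant is constructed in Section~\ref{sec:majorant}, the
theorem and its corollary are deduced in Section~\ref{sec:completion}, and
Section~\ref{sec:remarks} contains two comments. The only outside result
used for Theorem~\ref{thm:main} is the unweighted maximal theorem.

\section{Preliminary facts}\label{sec:prelim}

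Cubes are half-open, with sides parallel to the axes. We write $\ell(Q)$
for the side length of $Q$ and $\lambda Q$ for its concentric dilate. A
\emph{dyadic grid} $\D$ is a union of generations indexed by $\mathbb Z$.
Each generation is a translate of the standard tiling of $\R^n$ by cubes of
one size, and arises from the previous one by dividing every cube into
$2^n$ children. This includes the dyadic lattices of \cite{LN,LO}. The
$k$th ancestor of $Q\in\D$ is $Q^{(k)}$. Constants implicit in $\lesssim$
depend only on $n$ and $p$, and we fix
\[
 \delta=\frac{p-1}2.
\]

By monotone convergence we may take $\Sfam\subset\D$ to be finite.
Replacing $f$ by the restriction of $|f|$ to $\bigcup_{I\in\Sfam}I$ and
discarding trivial cases, we may also suppose that
\[
 f\geq0,\qquad 0<\|f\|_{L^1}<\infty,\qquad \|Mf\|_{L^p(w)}<\infty.
\]

For an arbitrary cube $Q$, put
\[
 \omega_Q=\sup_{L\supseteq Q}f_L,\qquad m_Q=|Q|\,\omega_Q,
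\]
where $L$ runs over all cubes. These numbers are positive, and
$\int_Qf\leq m_Q\leq\|f\|_{L^1}$. They are monotone in opposite directions:
\begin{equation}\label{eq:monotone}
 \omega_R\leq\omega_Q\quad\text{and}\quad m_Q\leq m_R
 \qquad\text{if }Q\subseteq R.
\end{equation}
The first inequality is clear. For the second, let $L\supseteq Q$. Each
coordinate projection of $L\cup R$ has length at most
$\ell(L)+\ell(R)-\ell(Q)\leq\ell(L)\ell(R)/\ell(Q)$. So $L\cup R$ lies in a
cube $L'$ of measure $|L||R|/|Q|$, and $|Q|f_L\leq|R|f_{L'}\leq m_R$.
In particular,
\begin{equation}\label{eq:omega-M}
 \omega_Q\leq3^n\omega_{3Q}\leq3^nMf\qquad\text{on }3Q.
\end{equation}

We split the grid into slow and fast cubes:
\[
 \Slow=\{Q\in\D:\ m_Q\leq\tfrac12m_{Q^{(4)}}\},
 \qquad \Fast=\D\setminus\Slow.
\]
Each class gives rise to a geometric series. Part (a) of the next lemma is
a variant of \cite[Lemmas~2.1 and~6.3]{LO}.

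\begin{lemma}\label{lem:geometric}
The following estimates hold pointwise.
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{Q\in\Fast}\omega_Q\one_{3Q}\lesssim Mf$.
\item[(b)] $\displaystyle\sum_{Q\in\Slow,\ Q\subseteq R}m_Q^\delta\one_Q
 \lesssim m_R^\delta$ for every $R\in\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $Q\in\Fast$, $R\in\D$, $\ell(R)\geq16\ell(Q)$, and that
$3Q$ meets $3R$. Then $Q\subset5R$. Since $5R$ is a union of dyadic cubes of
side $\ell(R)$, it contains $Q^{(4)}$ as well. By \eqref{eq:monotone} and
the definition of a fast cube,
\[
 \omega_R\leq5^n\omega_{5R}\leq5^n\omega_{Q^{(4)}}
 \leq2\,(5/16)^n\omega_Q\leq\tfrac58\,\omega_Q.
\]
Fix $x$, and list any finite collection of fast cubes with $x\in3Q$ as
$Q_0,Q_1,\dots$, in order of nondecreasing size. At most $3^n$ of them have
any given size. With $N=4\cdot3^n$ we therefore have
$\ell(Q_{j+N})\geq16\ell(Q_j)$, and so
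$\omega_{Q_{j+N}}\leq\frac58\omega_{Q_j}$. As every term is at most
$3^nMf(x)$ by \eqref{eq:omega-M}, this proves (a).

(b) Let $Q_0\supsetneq Q_1\supsetneq\cdots$ be the slow subcubes of $R$ that
contain a given point. The fourth ancestor of $Q_{j+4}$ lies in $Q_j$, so
$m_{Q_{j+4}}\leq\frac12m_{Q_j}$. Also $m_{Q_j}\leq m_R$ for all $j$, and
(b) follows.
\end{proof}

The second lemma extends the first assertion of \cite[Lemma~3.1]{LO} to
Carleson sequences and tripled cubes. Our proof is the standard duality
argument with a power bump, as in P\'erez~\cite{Perez}.

\begin{lemma}\label{lem:bump}
Let $c_Q\geq0$, $Q\in\D$, satisfy
$\sum_{Q\subseteq R}c_Q|Q|\leq\Lambda|R|$ for all $R\in\D$. Then, for any
numbers $a_Q\geq0$, any weight $w$ and any $r>1$,
\[
 \int_{\R^n}\Big(\sum_{Q\in\D}c_Qa_Q\one_{3Q}\Big)^pw
 \lesssim(\Lambda r')^{p-1}\sum_{Q\in\D}c_Qa_Q^p\,(w^r)_{3Q}^{1/r}\,|Q|.
\]
\end{lemma}

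\begin{proof}
We may assume that only finitely many $c_Q$ are nonzero. Let $u\geq0$ and
$\lambda>0$. The maximal cubes with $c_Q\neq0$ and $u_{3Q}>\lambda$ are
disjoint subsets of $\{Mu>\lambda\}$, whence
$\sum_{Q:\,u_{3Q}>\lambda}c_Q|Q|\leq\Lambda|\{Mu>\lambda\}|$. Integrate
against $q\lambda^{q-1}d\lambda$, where $q>1$, and apply the maximal theorem
with its usual constant \cite[Chapter~I, \S1]{Stein}:
\begin{equation}\label{eq:embedding}
 \sum_Qc_Q|Q|\,u_{3Q}^q\leq\Lambda\int_{\R^n}(Mu)^q
 \leq C_n2^qq'\Lambda\int_{\R^n}u^q.
\end{equation}
Take $t=(pr)'$ and $q=p'/t$, so that $1<q<p'$ and $q'=pr'/t\leq pr'$. If
$g\geq0$ and $\|g\|_{L^{p'}}=1$, two applications of H\"older's inequality
give
\begin{align*}
 \sum_Qc_Qa_Q\int_{3Q}w^{1/p}g
 &\leq3^n\sum_Qc_Q|Q|\,a_Q\,(w^r)_{3Q}^{1/(pr)}(g^t)_{3Q}^{1/t}\\
 &\leq3^n\Big(\sum_Qc_Q|Q|\,a_Q^p\,(w^r)_{3Q}^{1/r}\Big)^{1/p}
        \Big(\sum_Qc_Q|Q|\,(g^t)_{3Q}^{q}\Big)^{1/p'}.
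\end{align*}
By \eqref{eq:embedding} with $u=g^t$, the last factor is
$\lesssim(\Lambda r')^{1/p'}$. It remains to take the supremum over $g$.
\end{proof}

\section{A majorant that controls its own tails}\label{sec:majorant}

The weight plays no part in this section. For $Q\in\D$ and $y\in Q$, let
$I$ be the largest cube of $\Sfam$ with $y\in I\subseteq Q$, and set
$\psi_Q(y)=m_I$. If there is no such cube, set $\psi_Q(y)=0$. By
\eqref{eq:monotone}, $\psi_Q\leq m_Q$, and
\begin{equation}\label{eq:psi}
 \psi_Q\leq\psi_R\quad\text{on }Q\qquad\text{if }Q\subseteq R.
\end{equation}
Define
\begin{equation}\label{eq:G}
 c_Q=\frac1{m_Q}\int_Qf\,\Big(\frac{\psi_Q}{m_Q}\Big)^{\delta},
 \qquad
 G=\sum_{Q\in\D}c_Q\omega_Q\one_{3Q}.
\end{equation}
Then $0\leq c_Q\leq1$. If $Q\in\Sfam$, then $\psi_Q\equiv m_Q$ and
$c_Q\omega_Q=f_Q$. Hence
\begin{equation}\label{eq:majorant}
 A_{\Sfam}f\leq G.
\end{equation}

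We first check that $(c_Q)$ is a Carleson sequence. This is the only use of
sparseness.

\begin{lemma}\label{lem:carleson}
For every $R\in\D$,
\[
 \sum_{Q\in\D,\ Q\subseteq R}c_Q|Q|\lesssim\eta^{-1}|R|.
\]
\end{lemma}

\begin{proof}
The sum equals $\int_Rf\Sigma$, where
\[
 \Sigma(y)=\sum_{Q:\ y\in Q\subseteq R}
           \frac{|Q|\,\psi_Q(y)^\delta}{m_Q^{1+\delta}}.
\]
Fix $y\in R$. Let $I_1\subsetneq\dots\subsetneq I_N$ be the cubes of $\Sfam$
with $y\in I_j\subseteq R$, and put $I_{N+1}=R$. For a cube $Q$ that
contributes to $\Sigma(y)$, let $j\leq N$ be the largest index with
$I_j\subseteq Q$. Then $\psi_Q(y)=m_{I_j}$ and
$I_j\subseteq Q\subseteq I_{j+1}$. The two inequalities in
\eqref{eq:monotone} give
\[
 m_Q\geq\max\big(m_{I_j},\,|Q|\,\omega_{I_{j+1}}\big)=m_{I_j}\max(1,s),
 \qquad\text{where }s=\frac{|Q|\,\omega_{I_{j+1}}}{m_{I_j}}.
\]
Therefore
\[
 \frac{|Q|\,\psi_Q(y)^\delta}{m_Q^{1+\delta}}
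 \leq\frac{|Q|}{m_{I_j}\max(1,s)^{1+\delta}}
 =\frac{\min(s,s^{-\delta})}{\omega_{I_{j+1}}}.
\]
As $Q$ varies with $j$ fixed, $s$ runs through distinct terms of a geometric
progression with ratio $2^n$. The corresponding numbers
$\min(s,s^{-\delta})$ have sum $\lesssim1$, and so
\[
 \Sigma(y)\lesssim\sum_{j=1}^N\frac1{\omega_{I_{j+1}}}
 \leq\frac1{\omega_R}
     +\sum_{I\in\Sfam,\ I\subseteq R}\frac{\one_I(y)}{\omega_I}.
\]
Since $\int_If\leq|I|\,\omega_I$ for every cube $I$, we conclude that
\[
 \int_Rf\Sigma\lesssim|R|+\sum_{I\in\Sfam,\ I\subseteq R}|I|
 \leq(1+\eta^{-1})|R|.\qedhere
\]
\end{proof}

The next estimate is the reason for the choice \eqref{eq:G}.

\begin{lemma}\label{lem:tails}
At every point of $\R^n$,
\[
 \sum_{Q\in\Slow}c_Q\omega_Q^p\,(M\one_{3Q})^p\lesssim(Mf)^{p-1}G.
\]
\end{lemma}

\begin{proof}
We expand each tail along the ancestors of $Q$:
\begin{equation}\label{eq:expand}
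 \frac{(M\one_{3Q})^p}{|Q|^p}
 \lesssim\sum_{R\in\D,\ R\supseteq Q}\frac{\one_{3R}}{|R|^p}.
\end{equation}
Indeed, given $x$, take the smallest $R\in\D$ with $R\supseteq Q$ and
$x\in3R$. It suffices to see that $M\one_{3Q}(x)\leq12^n|Q|/|R|$. This is
trivial if $\ell(R)\leq2\ell(Q)$. Otherwise the child $R'$ of $R$ containing
$Q$ satisfies $3Q\subset2R'$ and $x\notin3R'$. Every cube that contains $x$
and meets $3Q$ then has side at least $\ell(R)/4$, and the bound follows.

Because $p-1=2\delta$, we have
$c_Qm_Q^p=m_Q^\delta\int_Qf\psi_Q^\delta$. Thus \eqref{eq:psi} and
Lemma~\ref{lem:geometric}(b) give, for every $R\in\D$,
\begin{equation}\label{eq:reproduce}
 \sum_{\substack{Q\in\Slow\\Q\subseteq R}}c_Qm_Q^p
 \leq\int_Rf\psi_R^\delta
      \sum_{\substack{Q\in\Slow\\Q\subseteq R}}m_Q^\delta\one_Q
 \lesssim m_R^\delta\int_Rf\psi_R^\delta=c_Rm_R^p.
\end{equation}
Using \eqref{eq:expand}, \eqref{eq:reproduce} and \eqref{eq:omega-M} in
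turn, we obtain
\begin{align*}
 \sum_{Q\in\Slow}c_Q\omega_Q^p(M\one_{3Q})^p
 &\lesssim\sum_{R\in\D}\frac{\one_{3R}}{|R|^p}
          \sum_{\substack{Q\in\Slow\\Q\subseteq R}}c_Qm_Q^p\\
 &\lesssim\sum_{R\in\D}c_R\omega_R^p\one_{3R}
 \lesssim(Mf)^{p-1}G.\qedhere
\end{align*}
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 X=\|G\|_{L^p(w)},\qquad Y=\|Mf\|_{L^p(w)},\qquad
 B=\eta^{-1}r'K^{1/(p-1)}\geq1.
\]
By \eqref{eq:majorant}, it is enough to show that $X\lesssim BY$. Split the
sum in \eqref{eq:G} as $G=G_{\mathrm{fast}}+G_{\mathrm{slow}}$. Since
$c_Q\leq1$, Lemma~\ref{lem:geometric}(a) gives
$G_{\mathrm{fast}}\lesssim Mf$.

Let us check that $X<\infty$. If $c_Q\neq0$, then $Q$ contains one of the
finitely many cubes $I\in\Sfam$. Along the ancestors of $I$, the number
$m_Q$ is nondecreasing and stays between $m_I>0$ and $\|f\|_{L^1}$. It at
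least doubles within four generations of every slow cube, so $I$ has
finitely many slow ancestors. Hence $G_{\mathrm{slow}}$ has finitely many
nonzero terms, each of them at most $3^nMf$, and $X$ is finite.

Now apply Lemma~\ref{lem:bump} with $a_Q=\omega_Q$ on slow cubes and $a_Q=0$
on fast cubes. By Lemma~\ref{lem:carleson} we may take
$\Lambda\lesssim\eta^{-1}$. Then use \eqref{eq:Cp} on the cubes $3Q$,
Lemma~\ref{lem:tails}, and H\"older's inequality:
\begin{align*}
 \int_{\R^n}G_{\mathrm{slow}}^p\,w
 &\lesssim(\eta^{-1}r')^{p-1}
   \sum_{Q\in\Slow}c_Q\omega_Q^p\,(w^r)_{3Q}^{1/r}\,|Q|\\
 &\leq B^{p-1}\int_{\R^n}\sum_{Q\in\Slow}c_Q\omega_Q^p\,(M\one_{3Q})^p\,w\\
 &\lesssim B^{p-1}\int_{\R^n}(Mf)^{p-1}G\,w
 \leq(BY)^{p-1}X.
\end{align*}
Thus $X^p\lesssim Y^p+(BY)^{p-1}X$. If $X\leq Y$, there is nothing to prove.
Otherwise $X^p\lesssim(BY)^{p-1}X$, and division by $X$ gives
$X\lesssim BY$.
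\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CZ}]
We quote two results. First, for compactly supported $f\in L^1$ there are
$\eta_n$-sparse families $\Sfam_1,\dots,\Sfam_{3^n}$, each contained in a
dyadic grid, with $T^\star f\leq C_{n,T}\sum_jA_{\Sfam_j}|f|$ almost
everywhere; see \cite[Theorem~2.2]{LernerWeak} and the references there.
Second, if $w\in C_p$, then $[w]_{C_p}<\infty$ and \eqref{eq:Cp} holds with
\begin{equation}\label{eq:Canto}
 K=4,\qquad r=1+\frac1{B_{n,p}\max(1,[w]_{C_p})},
\end{equation}
where $B_{n,p}$ depends only on $n$ and $p$; see \cite[Section~2]{Canto}.
For these parameters $r'\lesssim1+[w]_{C_p}$, and Theorem~\ref{thm:main}
gives the stated inequality. Finally, $|Hf|\leq H^\star f$ almost
everywhere.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[The exponent $\delta$]
Any $\delta\in(0,p-1)$ can be used in \eqref{eq:G}.
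Lemma~\ref{lem:carleson} needs $\delta>0$ in order to sum
$\min(s,s^{-\delta})$. Estimate \eqref{eq:reproduce} needs $\delta<p-1$ in
order to sum $m_Q^{p-1-\delta}$ over slow cubes. The assumption $p>1$ leaves
room for both requirements.
\end{remark}

\begin{remark}[The Fefferman--Stein inequality]
Lerner and Ombrosi deduce from their theorem that $C_p$ is sufficient for
the weighted Fefferman--Stein inequality. Their deduction now gives a linear
bound. Let $f\in L^1_{\mathrm{loc}}$ satisfy $|\{|f|>\lambda\}|<\infty$ for
all $\lambda>0$, and let $f^\#$ be its sharp maximal function. By
\cite[Section~2.2]{LernerWeak}, there are a measurable $g\geq0$ (a local
sharp maximal function of $f$) and a $\frac16$-sparse dyadic family $\Sfam$
with $|f|\leq2A_{\Sfam}g$ almost everywhere and $Mg\leq C_nf^\#$. Apply
Theorem~\ref{thm:main}, with the parameters \eqref{eq:Canto}, to the
truncations of $g$. Monotone convergence yields
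\[
 \|f\|_{L^p(w)}\leq C_{n,p}\,(1+[w]_{C_p})\,\|f^\#\|_{L^p(w)}.
\]
\end{remark}

\end{document}
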